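\documentclass[aps, prl, twocolumn, floatfix]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Integrable Quantum Walks and Bound Trains of Dipoles in a Tilted Bose-Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong tilt pins individual atoms in an optical lattice, but a hole and a doublon on adjacent sites can still travel together as a dipole. Quantum walks of one and two dipoles have recently been observed. Here we treat any number of them. We prove that, for weak tunneling and a fixed nonresonant ratio $u$ of interaction to tilt, the snapshot statistics of the tilted Bose-Hubbard chain converge to those of an explicit gas of hard rods. The error bound is independent of the chain length and the dipole density, and requires no cutoff on the occupation numbers. Trains of dipoles or of antidipoles realize integrable XXZ chains with anisotropy $(2\mp5u)/(2\pm4u)$. Dipoles become free fermions at $u=2/5$, whereas antidipoles bind into clusters of any size. For arbitrary mixed trains we construct exact bound states, subject to an explicit criterion. These results predict a large difference between dipole trains and their mirror images at existing experimental parameters.
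\end{abstract}

\maketitle

When single particles cannot move, the dynamics of a many-body system may be carried entirely by composite excitations. A strongly tilted one-dimensional lattice is a simple example~\cite{Sachdev}. Displacing an atom by one site changes its energy by the tilt $\Delta$, so the center of mass, or dipole moment, is approximately conserved. Isolated holes and doublons then behave as immobile fractons and the Hilbert space fragments~\cite{Sala,Khemani}, as seen in optical lattices~\cite{Scherg,Adler}. A hole next to a doublon, however, can cross a unity-filled background through second-order tunneling.

Kim \textit{et al.}~\cite{Kim} recently observed the quantum walk of one such dipole and the scattering of two, and showed that dipoles avoid nearest-neighbor links. Their analysis combines exact diagonalization with the dipole-conserving Bose-Hubbard model~\cite{Lake,Zechmann}, obtained by expanding in both the tunneling $J/\Delta$ and the interaction $U/\Delta$. It predicts a next-nearest-neighbor (NNN) interaction of magnitude $V_{\rm d}=4J^2U/\Delta^2$, with an associated two-dipole bound band, which the experiment did not resolve. Other work describes single dipoles and dilute dipole gases~\cite{Boesl,Oh}. In particular, Ref.~\cite{Munoz} studied dipole hopping at finite $U/\Delta$ and modeled the nearest-neighbor exclusion by a large Ising coupling, without NNN interactions. Integrable sectors are known in fermionic dipole-conserving models~\cite{Moudgalya,LakeSenthil}. Rigorous results for tilted lattices concern a fixed number of particles~\cite{DeRoeck} or fermions~\cite{Shang}, while general error bounds for constrained dynamics~\cite{Abanin,Gong} assume bounded local couplings.

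In this work, we go from two dipoles to any number, keep the full dependence on $U/\Delta$, and control the error with respect to the microscopic bosonic chain. We solve the resulting dynamics completely for trains of equally oriented dipoles and for all four types of pairs. For longer mixed trains we construct an exact band of bound states. The NNN interaction turns out to depend strongly on orientation: at the parameters of Ref.~\cite{Kim} it is six times larger between antidipoles than between dipoles. All results are analytical, and the proofs are given in the Supplemental Material.

We start from the tilted Bose-Hubbard chain with open ends,
\begin{align}
\label{eq:H0}
H_0={}&-J\sum_j\big(b_{j+1}^\dagger b_j+\textrm{h.c.}\big)\nonumber\\
&+\frac U2\sum_j n_j(n_j-1)-\Delta\sum_j j\,n_j ,
\end{align}
with $J,U,\Delta>0$, and define $\lambda=J/\Delta$, $u=U/\Delta$ and the dimensionless time $\tau=J^2t/\hbar\Delta$. To exclude resonances of up to three hops, we assume throughout that $u$ lies outside the finite set
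\begin{equation}
\label{eq:res}
\mathcal R=\{1/l,\ 3/l:\ l=1,\dots,9\}\cup\{2/3,\ 2\}.
\end{equation}
In units of $J^2/\Delta$, the effective Hamiltonian on the states with all $n_j\le2$ is
\begin{align}
\label{eq:H}
H={}&\sum_j\varepsilon(n_j,n_{j+1})\nonumber\\
&-\sum_j\big(J_+|102\rangle\langle021|+J_-|201\rangle\langle120|+\textrm{h.c.}\big)_j ,
\end{align}
where the second line acts on three consecutive sites and
\begin{align}
J_\pm&=\frac{2u}{1\mp u},\nonumber\\
\label{eq:eps}
\varepsilon(a,b)&=\frac{a(b+1)}{1-u(b-a+1)}-\frac{b(a+1)}{1+u(a-b+1)} .
\end{align}

Our first result states in what sense $H$ describes the atoms. Take a chain of any length, any initial Fock state with all $n_j\le2$, and any set $\mathcal E$ of snapshots of a window of $w$ consecutive sites. Let $P_{H_0}(\mathcal E)$ and $P_H(\mathcal E)$ be its probabilities after evolution with $e^{-iH_0t/\hbar}$ and $e^{-iH\tau}$, respectively. Then, for all $\lambda>0$ and $\tau\ge0$,
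\begin{equation}
\label{eq:bound}
\big|P_{H_0}(\mathcal E)-P_H(\mathcal E)\big|\le C\lambda\big[w+(1+\tau)^2\big],
\end{equation}
where $C$ depends only on $u$. The bound covers full-counting statistics without postselection, holds on the infinite chain at any dipole density, and is small for $\tau\ll\lambda^{-1/2}$.

The obstacle to such a bound is that the hopping operator is unbounded and becomes resonant on highly occupied sites, which do occur somewhere in a long chain. We first show that only about $(1+\tau)/\lambda$ sites around the window matter, using a bosonic light cone of the type found by Yin and Lucas~\cite{YinLucas}. Within that region, a third-order Schrieffer-Wolff transformation makes the total leakage small.

We now specialize to $N$ excitations in an infinite unity-filled background. Each is a rod of two sites, either a dipole $(0,2)$, labeled $\sigma=+$, or an antidipole $(2,0)$, labeled $\sigma=-$. The only move allowed by $H$ exchanges a rod with an adjacent singly occupied site, so the sequence $\sigma_1,\dots,\sigma_N$ is conserved. Let $x_r$ be the left site of rod $r$, and let $g_r=x_{r+1}-x_r-2\ge0$ be the gap to its right. Up to a constant,
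\begin{align}
\label{eq:rods}
(H\psi)(\bm x)={}&-\sum_{r=1}^N J_r\big[\psi(\bm x+\bm e_r)+\psi(\bm x-\bm e_r)\big]\nonumber\\
&+\sum_{r=1}^{N-1}V_r\,\delta_{g_r,0}\,\psi(\bm x),
\end{align}
where $\psi=0$ if any gap is negative, $J_r=J_{\sigma_r}$ and $V_r=V_{\sigma_r\sigma_{r+1}}$. Rods in contact occupy NNN links, and their interactions are
\begin{align}
\label{eq:gamma}
V_{\pm\pm}&=-2\gamma_\pm J_\pm,\qquad \gamma_\pm=\frac{2\mp5u}{2\pm4u},\\
\label{eq:Vmixed}
V_{-+}&=J_++J_-,\qquad V_{+-}=\frac{1-13u^2}{1-4u^2}\,V_{-+}.
\end{align}
At first order in $u$ these reduce to the values $\mp V_{\rm d}$ of Ref.~\cite{Kim}. The corrections are already of order one at the experimental value $u=0.229$ [Table~\ref{tab}]. From here on we take $u<1/2$.

\begin{table}[b]
\caption{\textbf{Dipole pairs at experimental parameters.} The closed formulas of the text are evaluated at $(J,U,\Delta)=h\times(81,203,886)$~Hz~\cite{Kim}. The last column is the bound-state weight of two rods prepared in contact. At first order in $u$, all four pairs would have $|V|/h=6.8$~Hz and $P=1/2$.}
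\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Pair & Occupations & $V/h$ (Hz) & $|V|/(J_1+J_2)$ & $P$\\ \hline
$++$ & $0202$ & $-2.6$ & $0.29$ & $0.13$\\
$+-$ & $0220$ & $+2.9$ & $0.40$ & $0.10$\\
$-+$ & $2002$ & $+7.2$ & $1$ & $0.47$\\
$--$ & $2020$ & $-16.0$ & $2.90$ & $0.94$
\end{tabular}
\end{ruledtabular}
\end{table}

If all rods have the same orientation, Eq.~\eqref{eq:rods} is the constrained XXZ chain of Alcaraz and Bariev~\cite{Alcaraz}. In the coordinates $y_r=x_r-r$ it describes hardcore particles with hopping $J_\pm$ and nearest-neighbor energy $-2\gamma_\pm J_\pm$, which is the ordinary XXZ chain with anisotropy $\gamma_\pm$. Its propagator is known~\cite{TW,STW}. By Theorem~1 of Ref.~\cite{STW}, the walk started from positions $\bm y^0$ has amplitude
\begin{align}
\label{eq:prop}
\psi(\bm y,\tau)=\sum_{\pi\in S_N}\oint{}&\prod_{r=1}^N\frac{d\xi_r}{2\pi i}\,\xi_r^{-y^0_r-1}e^{iJ_\pm\tau(\xi_r+1/\xi_r)}\nonumber\\
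&\times A_\pi\prod_{r=1}^N\xi_{\pi(r)}^{y_r}.
\end{align}
Here $A_\pi$ is the product, over all $r<r'$ with $\pi(r)>\pi(r')$, of
\begin{equation}
-\frac{1+\xi_{\pi(r)}\xi_{\pi(r')}-2\gamma_\pm\xi_{\pi(r)}}{1+\xi_{\pi(r)}\xi_{\pi(r')}-2\gamma_\pm\xi_{\pi(r')}},
\end{equation}
and the contours are circles about the origin small enough to exclude the poles of $A_\pi$. Together, Eqs.~\eqref{eq:bound} and~\eqref{eq:prop} extend the single-dipole Bessel walk to every $N$.

The limit $u\to0$ sits exactly at the isotropic point $\gamma_\pm=1$. Any finite $u$ therefore puts the two species on opposite sides of it, with $|\gamma_+|<1$ and $\gamma_->1$. At the nonresonant value $u=2/5$ the dipole interaction vanishes, and Eq.~\eqref{eq:prop} becomes a Slater determinant of Bessel functions,
\begin{equation}
\psi(\bm y,\tau)=\det\Big[i^{\,y_r-y^0_{r'}}\mathcal J_{y_r-y^0_{r'}}(2J_+\tau)\Big]_{r,r'=1}^N .
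\end{equation}
A compact train $0202\cdots02$ then melts like a domain wall of free fermions~\cite{Eisler}. For $N\to\infty$, Theorem~3 of Ref.~\cite{STW} gives the distribution of the displacement $X$ of the leading dipole,
\begin{equation}
\label{eq:front}
\textrm{Prob}(X\le k)=e^{-\theta^2}\det\big[I_{r-r'}(2\theta)\big]_{r,r'=1}^{k},
\end{equation}
with $\theta=J_+\tau$ and modified Bessel functions $I$. The front is ballistic, and $(X-2\theta)/\theta^{1/3}$ converges to the Tracy-Widom distribution $F_2$~\cite{BDJ}.

We next consider arbitrary sequences of dipoles and antidipoles. Their masses and interactions differ, so Eq.~\eqref{eq:prop} no longer applies. Nevertheless, Eq.~\eqref{eq:rods} has exact solutions of product form,
\begin{equation}
\label{eq:product}
\psi_K(\bm x)=e^{iKx_1}\prod_{r=1}^{N-1}z_r^{g_r},
\end{equation}
whenever the $z_r$ solve the linear system
\begin{equation}
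\label{eq:linear}
J_rz_{r-1}+V_rz_r+J_{r+1}z_{r+1}=0,\quad z_0=e^{iK},\ z_N=1 .
\end{equation}
This ansatz is modeled on the factorized steady states of exclusion processes with particle-dependent rates~\cite{Krug,Evans}. It is a bound state of all $N$ rods precisely when every $|z_r|<1$, $1\le r<N$. Let $M$ be the symmetric tridiagonal matrix with $M_{rr}=V_r$ and $M_{r,r+1}=J_{r+1}$. If $M$ is invertible, the energy is a pure cosine,
\begin{equation}
\label{eq:band}
E(K)=E_0-2J_{\rm tr}\cos K,\qquad J_{\rm tr}=\frac{J_1J_2\cdots J_N}{\det(-M)} .
\end{equation}
A train that is bound at all momenta thus performs a Bessel walk of its own, with tunneling amplitude $J_{\rm tr}$. This happens for every train of antidipoles, and for every train of two or more antidipoles followed by one dipole.

These states can be populated from a Fock state. A train prepared with all gaps closed has weight
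\begin{equation}
\label{eq:weight}
P=\int_{-\pi}^{\pi}\frac{dK}{2\pi}\,p(K),\qquad p(K)=\prod_{r=1}^{N-1}\big(1-|z_r|^2\big),
\end{equation}
on the bound band, where we set $p(K)=0$ if some $|z_r|\ge1$. If $P\ge1/2$, the probability that all gaps are closed is at least $(2P-1)^2$ at every later time. For antidipoles, Eq.~\eqref{eq:product} is the familiar XXZ droplet~\cite{Bethe,NSS}, whose connection to frozen domain walls is known~\cite{Mossel}. Writing $\gamma_-=(q+1/q)/2$ with $0<q<1$, we obtain
\begin{equation}
\label{eq:uniform}
P\ge\prod_{r=1}^\infty\big(1-q^{2r}\big)^2\qquad\textrm{for every }N .
\end{equation}
At $u=0.229$ this gives $P>0.93$, so under $H$ more than three quarters of all snapshots show the train intact, whatever its length. At $u=2/5$ the fraction exceeds $0.97$. At that point the density wave $2020\cdots20$ stays together, while its mirror image $0202\cdots02$ melts according to Eq.~\eqref{eq:front}.

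For two rods the solution is complete. With $\kappa=|J_1e^{iK}+J_2|$, the states of relative momentum $k$ have energy $-2\kappa\cos k$ and reflection amplitude
\begin{equation}
\label{eq:s}
s(k)=-\frac{\kappa+V_1e^{-ik}}{\kappa+V_1e^{ik}},
\end{equation}
and there is one bound state if $\kappa<|V_1|$ and none otherwise. Since $V_{+-}\ne V_{-+}$, dipole-antidipole scattering depends on the order of the two rods, even where both orders obey the same hardcore constraint. The pair $2002$ is repulsively bound at every $K\neq0$, with $P=(1-u^2)/2$, whereas the interaction of $0220$ vanishes at $u=1/\sqrt{13}$. Table~\ref{tab} shows that the two pairs studied in Ref.~\cite{Kim}, $++$ and $+-$, are the most weakly interacting ones. For two dipoles four links apart, as prepared there, the bound-state weight is only about $1\%$. Two antidipoles prepared in contact would instead give $94\%$.

As a caveat, we have not evaluated the constant in Eq.~\eqref{eq:bound}, and we do not claim that the set $\mathcal R$ is minimal or the error bound sharp. The numbers quoted above are therefore leading-order predictions, whose accuracy at the experimental value $\lambda\approx0.09$ is not certified. Statements about all times refer to $H$, and carry over to $H_0$ within the range of Eq.~\eqref{eq:bound}.

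In summary, we have derived the many-dipole dynamics of the tilted Bose-Hubbard chain with an error bound that is uniform in system size and dipole number. Equally oriented dipoles form an integrable system whose anisotropy is tuned by $U/\Delta$. The same ratio controls the scattering of all pairs and the binding of longer trains.

Looking ahead, the construction extends to any integer filling $m$, where $\gamma_\pm\to2/[m(m+1)]$ as $u\to0$. Unit filling is thus the only one that realizes the isotropic chain in this limit. The full spectrum of mixed trains with $N\ge3$ remains open, as does the lifetime of bound trains under higher-order processes.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{SUPPLEMENTAL MATERIAL}

\subsection{Conventions}

We set $\Delta=\hbar=1$, so that $\tau=\lambda^2t$, and write
\begin{equation}
H_0=F+\lambda T,\qquad F=uQ-D,\qquad Q=\tfrac12\sum_jn_j(n_j-1),\qquad D=\sum_jj\,n_j,
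\end{equation}
with $T=\sum_jT_j$ and $T_j=-(b_{j+1}^\dagger b_j+\textrm{h.c.})$. The span of the Fock states with all $n_j\le2$ is denoted $\mathcal H_2$. The initial Fock state is $|\bm n\rangle\in\mathcal H_2$, the window is $W$, and $A$ is the projector onto the snapshots in $\mathcal E$. The letter $c$ denotes numerical constants and $C$ denotes constants that depend only on $u$. Both may change from line to line.

\subsection{Derivation of the effective Hamiltonian}

We first check that no resonance of up to three hops changes $D$. A hop from a site with $a\ge1$ atoms to a site with $b$ atoms changes $D$ by $\pm1$ and $Q$ by $b-a+1$. Starting from $\mathcal H_2$, all occupations before the $k$-th hop are at most $k+1$, so this hop changes $Q$ by an amount between $-k$ and $k+1$. Two states have the same value of $F$ if $u\,\delta Q=\delta D$.

After one or three hops, $|\delta D|\in\{1,3\}$ and $|\delta Q|\le9$, so degeneracy requires $u\in\mathcal R$. After two hops, $\delta D\in\{0,\pm2\}$ and $-3\le\delta Q\le5$. The value $\delta Q=5$ requires moving atoms from two singly occupied sites onto the same doublon. These hops come from opposite sides and have $\delta D=0$. Degeneracy with $\delta D=\pm2$ thus requires $u=2/l$ with $l\le4$, which also lies in $\mathcal R$. For $u\notin\mathcal R$, the only degenerate processes of up to three hops are therefore two-hop processes with $\delta D=\delta Q=0$.

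For a Fock state $|i\rangle\in\mathcal H_2$ and a Fock state $|f\rangle$ with $F_f=F_i$, the second-order matrix element is
\begin{equation}
\label{eq:Z2}
\langle f|Z_2|i\rangle=\sum_{v}\frac{\langle f|T|v\rangle\langle v|T|i\rangle}{F_i-F_v}.
\end{equation}
It involves one hop to the right and one to the left, and there are three cases.

(i) If the hops occur on the same bond, then $f=i$. For occupations $(a,b)$, the right hop has squared amplitude $a(b+1)$ and costs $-1+u(b-a+1)$. The left hop has squared amplitude $b(a+1)$ and costs $1+u(a-b+1)$. Their sum in Eq.~\eqref{eq:Z2} is $\varepsilon(a,b)$.

(ii) If the bonds share no site, the two orderings have equal numerators and opposite denominators, and they cancel.

(iii) If the bonds are adjacent, the process is $(a,b,a')\to(a+1,b-2,a'+1)$ or its inverse. The former conserves $Q$ if $a+a'=2b-3$, which in $\mathcal H_2$ leaves $021\to102$ and $120\to201$. The inverse process, started from $(a,b,a')$, conserves $Q$ if $a+a'=2b+3$, which leaves exactly the two reverse moves. Hence $Z_2$ preserves $\mathcal H_2$. The move $021\to102$ passes through $111$ or $012$, and $120\to201$ passes through $111$ or $210$. Each path has numerator $2$, so the matrix elements are
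\begin{equation}
-\frac{2}{1-u}+2=-J_+,\qquad \frac{2}{1+u}-2=-J_- .
\end{equation}
This shows that $Z_2=H$ on $\mathcal H_2$. Note that $H$ commutes with $D$ and $Q$.

\subsection{Dipole interactions}

In a configuration of rods, the two sites next to a singly occupied site form a complete rod whenever the nearer one is not singly occupied. The moves of $H$ therefore only translate rods. The diagonal part of $H$ is a sum over bonds, so rods interact only when they touch. If the touching sites have occupations $a$ and $b$, the interaction is
\begin{equation}
\label{eq:contact}
V=\varepsilon(a,b)+\varepsilon(1,1)-\varepsilon(a,1)-\varepsilon(1,b).
\end{equation}
Equation~\eqref{eq:eps} gives $\varepsilon(0,0)=0$, $\varepsilon(1,0)=-\varepsilon(0,1)=1$, $\varepsilon(2,2)=3\varepsilon(1,1)=12u/(1-u^2)$, and
\begin{equation}
\varepsilon(2,0)=\frac2{1+u},\quad \varepsilon(0,2)=-\frac2{1-u},\quad \varepsilon(2,1)=4-\frac3{1+2u},\quad \varepsilon(1,2)=\frac3{1-2u}-4 .
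\end{equation}
The pairs $++$, $--$, $-+$ and $+-$ have $(a,b)=(2,0)$, $(0,2)$, $(0,0)$ and $(2,2)$, respectively. We obtain
\begin{align}
V_{++}&=\frac2{1-u}+\frac3{1+2u}-5, & V_{--}&=5-\frac2{1+u}-\frac3{1-2u},\nonumber\\
V_{-+}&=\frac{4u}{1-u^2}, & V_{+-}&=\frac{16u}{1-u^2}-\frac{12u}{1-4u^2},
\end{align}
which are Eqs.~\eqref{eq:gamma} and~\eqref{eq:Vmixed}. For equal orientations, $H=-J_\pm(H_{XXZ}+2\gamma_\pm N)$ in the coordinates $y_r$, where $H_{XXZ}$ is the Hamiltonian of Ref.~\cite{STW} with anisotropy $\gamma_\pm$. This fixes the conventions in Eq.~\eqref{eq:prop}.

\subsection{Light cone at finite density}

Let $\Lambda_R$ be the set of sites of the chain within distance $R$ of $W$. For an interval $\Lambda\supset W$, let $A_\Lambda(t)$ be the Heisenberg evolution of $A$ under the terms of $H_0$ contained in $\Lambda$. In this section we prove that, for every interval $\Lambda\supset\Lambda_R$ of the chain,
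\begin{equation}
\label{eq:cone}
\big|\langle\bm n|A_\Lambda(t)-A_{\Lambda_R}(t)|\bm n\rangle\big|\le c\,e^{c(w+\lambda t)-R}.
\end{equation}
The method, an occupation-weighted Hilbert-Schmidt norm followed by a comparison with Fock states, is due to Yin and Lucas~\cite{YinLucas}. We give a complete argument for the form needed here.

\subsubsection{1. Weighted norms}

On a finite interval $\Lambda$, let $\rho$ be the product state in which each site holds $n$ atoms with probability $2^{-n-1}$. Define
\begin{equation}
\|X\|_\rho^2=\Tr\rho X^\dagger X,\qquad |X|_y=\|\nu_y^{1/2}X\|_\rho,\qquad \nu_y=n_y+1 .
\end{equation}
Every operator below conserves the total atom number, and its norm grows at most polynomially with that number. All traces therefore converge. The operators commute with $\rho$, so $\Tr\rho(\cdot)$ is cyclic and $\|X^\dagger\|_\rho=\|X\|_\rho$.

Let $\mathbb E_y$ average over all sites $\ge y$ in the state $\rho$. It is the orthogonal projection onto operators supported on sites $<y$, and it commutes with multiplication by such operators. In this subsection and the next we abbreviate $h=T_{y-1}$. Only terms that conserve $n_y$ survive the average, which gives
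\begin{equation}
\label{eq:avg}
\mathbb E_yh=0,\quad \mathbb E_y\nu_y=2,\quad \mathbb E_y(h\nu_yh)\le c\nu_{y-1},\quad \mathbb E_y(\nu_y^{1/2}h^2\nu_y^{1/2})\le c\nu_{y-1},\quad \mathbb E_y(h\nu_{y-1}^{-1}h)\le c .
\end{equation}
If $X$ is Hermitian and supported on sites $<y$, it follows that
\begin{equation}
\label{eq:fresh}
|X|_y=\sqrt2\,\|X\|_\rho,\qquad \big|[h,X]\big|_y\le\|\nu_y^{1/2}hX\|_\rho+\|h\nu_y^{1/2}X\|_\rho\le c\,|X|_{y-1}.
\end{equation}

\subsubsection{2. Operator growth}

Decompose the evolved observable using the Hermitian operators
\begin{equation}
G_y=(1-\mathbb E_y)A_\Lambda(t),\qquad B_y=G_y-G_{y+1}=\mathbb E_{y+1}G_y,
\end{equation}
and set $f_y=|G_y|_y^2$. Below, terms that refer to sites outside $\Lambda$ are absent. Orthogonality and Eq.~\eqref{eq:fresh} give
\begin{equation}
\label{eq:orth}
|G_y|_{y-1}^2+|B_{y-1}|_{y-1}^2=f_{y-1},\qquad |G_y|_{y+1}\le|G_{y+1}|_{y+1}+|B_y|_{y+1}\le\sqrt{f_{y+1}}+\sqrt{2f_y}.
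\end{equation}
Since $\rho$ is invariant under the dynamics on sites $\ge y$, the map $\mathbb E_y$ commutes with $[H_0-\lambda h,\,\cdot\,]$. Moreover, $[h,\mathbb E_yA_\Lambda(t)]=[h,B_{y-1}]$, and this commutator is annihilated by $\mathbb E_y$. Therefore
\begin{equation}
\dot G_y=i[H_0,G_y]+i\lambda[h,B_{y-1}]-\lambda Y,\qquad Y=i\,\mathbb E_y[h,G_y].
\end{equation}
We bound the contributions of these three terms to $\dot f_y=2\,\textrm{Re}\Tr\rho\,G_y\nu_y\dot G_y$.

The first contributes $\Tr\rho\,G_y\,i[\nu_y,H_0]\,G_y$. Because $\pm i[\nu_y,H_0]\le\lambda(n_{y-1}+2n_y+n_{y+1})$, Eq.~\eqref{eq:orth} bounds this by $c\lambda(f_{y-1}+f_y+f_{y+1})$. The second contributes at most $c\lambda\sqrt{f_yf_{y-1}}$, by Eqs.~\eqref{eq:fresh} and~\eqref{eq:orth}. For the third, $Y$ is Hermitian and supported on sites $<y$, so
\begin{equation}
\|Y\|_\rho^2=\Tr\rho\,Y\,i[h,G_y]\le2\,|\Tr\rho\,YhG_y|\le2\,\|\nu_{y-1}^{-1/2}hY\|_\rho\,|G_y|_{y-1}\le c\,\|Y\|_\rho\sqrt{f_{y-1}},
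\end{equation}
where we used the last inequality in Eq.~\eqref{eq:avg}. Thus $|Y|_y\le c\sqrt{f_{y-1}}$, and altogether
\begin{equation}
\dot f_y\le c\lambda\,(f_{y-1}+f_y+f_{y+1}).
\end{equation}
Let $j_0$ be the right end of $W$. Initially $f_y=0$ for $y>j_0$, and $f_y\le8$ otherwise. Gr\"onwall's inequality for $\sum_ye^{7(y-j_0)}f_y$ yields
\begin{equation}
\label{eq:f}
f_{j_0+R}(t)\le c\,e^{c\lambda t-7R}.
\end{equation}
The argument did not use the form of the on-site terms, so its mirror image holds to the left of $W$.

\subsubsection{3. Enlarging the interval}

Suppose that $\Lambda$ ends at $y-1=j_0+R$, and let $\Lambda'=\Lambda\cup\{y\}$. Duhamel's formula and Eqs.~\eqref{eq:fresh} and~\eqref{eq:f} give
\begin{equation}
\|A_{\Lambda'}(t)-A_\Lambda(t)\|_\rho\le\lambda\int_0^t\big\|[T_{y-1},G_{y-1}(t')]\big\|_\rho\,dt'\le c\,e^{c\lambda t-7R/2}.
\end{equation}
Since $\langle\bm n|\rho|\bm n\rangle\ge8^{-|\Lambda'|}$, we have $|\langle\bm n|X|\bm n\rangle|\le8^{|\Lambda'|/2}\|X\|_\rho$. We now enlarge $\Lambda_R$ one site at a time, alternating between the two sides while both are available. A site attached at distance $R'+1$ from $W$ produces an interval with $|\Lambda'|\le w+2R'+2$. It changes the expectation value by at most $c\,e^{c(w+\lambda t)}8^{R'}e^{-7R'/2}\le c\,e^{c(w+\lambda t)-R'}$. Summing over $R'\ge R$ proves Eq.~\eqref{eq:cone}, and also shows that the infinite-chain limit exists.

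\subsection{Schrieffer-Wolff transformation with a remainder bound}

Consider an interval of $\ell$ sites containing at most $2\ell$ atoms, and let $\lambda\le1$. We construct an anti-Hermitian operator $S=\lambda S_1+\lambda^2S_2+\lambda^3S_3$ such that
\begin{equation}
\label{eq:SW}
\big\|\big(e^SH_0e^{-S}-F-\lambda^2H\big)\phi\big\|\le C\lambda^4\ell\,\|\phi\|\qquad\textrm{for all }\phi\in\mathcal H_2 .
\end{equation}
The recursion is the standard local one~\cite{Bravyi,Abanin}, with an occupation cutoff in the generator only.

Let $\bar T=\sum_j\Pi_jT_j\Pi_j$, where $\Pi_j$ projects onto $n_j,n_{j+1}\le5$. For an operator $X$, let $X^{(\omega)}$ be the part that changes $F$ by $\omega$. Since $F$ is a sum of on-site terms, $X^{(\omega)}$ is supported within the support of $X$, and its norm is no larger. The coefficient of $\lambda^k$ in $e^S(F+\lambda\bar T)e^{-S}$ has the form $[S_k,F]+X_k$, where $X_k$ involves only $S_1,\dots,S_{k-1}$. We choose
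\begin{equation}
S_k=\sum_{\omega\ne0}\frac{X_k^{(\omega)}}{\omega},\qquad\textrm{so that}\qquad[S_k,F]+X_k=X_k^{(0)}\equiv Z_k .
\end{equation}
By induction, $X_k$, $S_k$ and $Z_k$ connect only Fock states related by $k$ hops. The frequencies $\omega$ belong to a finite set that depends only on $u$. Each of these operators is therefore a sum of $O(\ell)$ number-conserving terms of bounded range and norm at most $C$, with boundedly many terms per site.

By the resonance count above, $Z_1$ and $Z_3$ vanish on $\mathcal H_2$. At second order $X_2=\frac12[S_1,\bar T+Z_1]$, and $[S_1,Z_1]$ has no $\omega=0$ part. Thus $Z_2$ is given by Eq.~\eqref{eq:Z2} on $\mathcal H_2$, where it equals $H$.

We now restore $T$ in place of $\bar T$. Up to order $\lambda^3$, this adds terms in which $T-\bar T$ acts after at most two hops. Starting from $\mathcal H_2$, all occupations are then at most $4$, and $T-\bar T$ vanishes on such states. On $\mathcal H_2$, the third-order Taylor polynomial of $e^SH_0e^{-S}$ is thus $F+\lambda^2H$.

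It remains to bound the remainder. Because $e^{S}$ is unitary, Taylor's formula gives
\begin{equation}
\Big\|e^SXe^{-S}-\sum_{k\le l}\frac{\textrm{ad}_S^kX}{k!}\Big\|\le\frac{\|\textrm{ad}_S^{l+1}X\|}{(l+1)!}.
\end{equation}
We apply this with $(X,l)=(F,3)$ and $(\lambda T,2)$. The remainder is then bounded by finitely many nested commutators of the $S_k$ with $F$ or $T$, each multiplied by at least four powers of $\lambda$. Those involving $F$ have norm at most $C\ell$, since $[S_k,F]=Z_k-X_k$. Those involving $T$ are sums of local Hermitian terms. A term supported on an interval $I$ conserves the atom number $N_I$ and lies between $\pm C(N_I+1)$. Each site belongs to boundedly many intervals and there are at most $2\ell$ atoms, so the sum again has norm at most $C\ell$. This proves Eq.~\eqref{eq:SW}.

\subsection{Proof of the error bound}

We may assume $\lambda[w+(1+\tau)^2]\le1$, since otherwise Eq.~\eqref{eq:bound} is trivial. Choose $R=\lceil C(w+\tau/\lambda)+\ln(1/\lambda)\rceil$ with $C$ large enough. By Eq.~\eqref{eq:cone}, restricting $H_0$ to $\Lambda_R$ changes the probability by at most $c\lambda$. The Hamiltonian $H$ has bounded finite-range terms, so the usual Lieb-Robinson bound~\cite{LR} limits the effect of the same restriction to $Cw\,e^{C\tau-R}\le C\lambda$. It therefore suffices to work on $\Lambda_R$, whose length obeys
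\begin{equation}
\label{eq:ell}
\lambda\ell\le\lambda(w+2R)\le C(1+\tau).
\end{equation}
We write $\delta=\lambda(1+\tau)^2\le1$. By Eq.~\eqref{eq:ell}, each of $\lambda^2\ell$, $\lambda^3\ell^2$ and $\lambda^4\ell t$ is at most $C\delta$.

Let $\tilde H=e^SH_0e^{-S}$, $\tilde A(t)=e^{i\tilde Ht}Ae^{-i\tilde Ht}$ and $|\Psi\rangle=e^S|\bm n\rangle$. Locality of $S$ gives $\|e^SAe^{-S}-A\|\le\|[S,A]\|\le C\lambda w$, and hence
\begin{equation}
\label{eq:step1}
\big|P_{H_0}(\mathcal E)-\langle\Psi|\tilde A(t)|\Psi\rangle\big|\le C\lambda w .
\end{equation}

Next we expand the dressed initial state. The vector $S_1|\bm n\rangle$ consists of at most $2\ell$ distinct Fock states with bounded coefficients, so its norm is at most $C\sqrt\ell$. In $S_1^2|\bm n\rangle$, the state $|\bm n\rangle$ has coefficient $O(\ell)$. Each of the other $O(\ell^2)$ Fock states determines its two hops up to their order, and so has a bounded coefficient. Thus $\|S_1^2|\bm n\rangle\|\le C\ell$. Using $\|S_k\|\le C\ell$, we find
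\begin{equation}
\big\||\Psi\rangle-(1+\lambda S_1)|\bm n\rangle\big\|\le\|(S-\lambda S_1)|\bm n\rangle\|+\tfrac12\|S^2|\bm n\rangle\|\le C(\lambda^2\ell+\lambda^3\ell^2)\le C\delta .
\end{equation}
Since $\|\lambda S_1|\bm n\rangle\|^2\le C\delta$, it follows that
\begin{equation}
\label{eq:step2}
\langle\Psi|\tilde A(t)|\Psi\rangle=\langle\bm n|\tilde A(t)|\bm n\rangle+2\lambda\,\textrm{Re}\langle\bm n|\tilde A(t)S_1|\bm n\rangle+O(\delta).
\end{equation}

Finally, both $F+\lambda^2H$ and $A$ preserve $\mathcal H_2$, and $F$ commutes with $H$ and $A$. Applying Duhamel's formula and Eq.~\eqref{eq:SW} to the forward and backward evolutions gives
\begin{equation}
\big\|\tilde A(t)|\bm n\rangle-e^{iH\tau}Ae^{-iH\tau}|\bm n\rangle\big\|\le C\lambda^4\ell t\le C\delta .
\end{equation}
The first term of Eq.~\eqref{eq:step2} is therefore $P_H(\mathcal E)+O(\delta)$. The vector $e^{iH\tau}Ae^{-iH\tau}|\bm n\rangle$ has the same dipole moment as $|\bm n\rangle$, so it is orthogonal to $S_1|\bm n\rangle$, and the second term is $O(\delta)$. Together with Eq.~\eqref{eq:step1}, this proves Eq.~\eqref{eq:bound}.

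The constants do not depend on the chain length, so the bound passes to the infinite chain. For finitely many rods, the limiting effective dynamics is generated by the bounded operator~\eqref{eq:rods}, because the ends of a long chain are reached only at high order in $\tau$.

\subsection{Bound trains}

We insert Eq.~\eqref{eq:product} into Eq.~\eqref{eq:rods}. With $z_0=e^{iK}$ and $z_N=1$, moving rod $r$ to the right multiplies $\psi_K$ by $z_{r-1}/z_r$, and moving it to the left multiplies $\psi_K$ by $z_r/z_{r-1}$. The two outward moves of the end rods are always allowed. The other moves come in pairs, one pair for each gap that they shorten. If $g_r>0$, the pair contributes $-(J_rz_{r-1}+J_{r+1}z_{r+1})/z_r=V_r$ by Eq.~\eqref{eq:linear}. If $g_r=0$, both moves are blocked and the contact term contributes the same $V_r$. Multiplying through by $z_r^{g_r}$ shows that this remains valid when $z_r=0$. Hence $\psi_K$ solves the eigenvalue equation with
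\begin{equation}
E(K)=\sum_{r=1}^{N-1}V_r-J_1e^{-iK}z_1-J_Nz_{N-1}.
\end{equation}
Equation~\eqref{eq:linear} reads $M\bm z=-\bm v$ with $\bm v=J_1e^{iK}\bm e_1+J_N\bm e_{N-1}$, so $E(K)=\sum_rV_r+\bm v^\dagger M^{-1}\bm v$. The cofactor formula $(M^{-1})_{1,N-1}=(-1)^NJ_2\cdots J_{N-1}/\det M$ then gives Eq.~\eqref{eq:band}.

A sufficient condition for binding at every $K$ is that $|V_r|\ge J_r+J_{r+1}$ for all $r$, with strict inequality for at least one. To see this, suppose that $z_*=\max_{1\le r<N}|z_r|\ge1$. At a maximizing index, Eq.~\eqref{eq:linear} gives $|V_r|z_*\le(J_r+J_{r+1})z_*$. Equality must hold, so both neighbors also have modulus $z_*$. This propagates to the row with strict inequality, which is a contradiction. The same argument with $z_0=z_N=0$ and $z_*>0$ shows that $M$ is invertible. Since $|V_{--}|>2J_-$ and $V_{-+}=J_-+J_+$, the condition covers the two families named in the main text.

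At fixed $K$, the normalized bound state has squared overlap $p(K)$ with the configuration $\bm g=0$, by summing geometric series. A compact train at a definite position is a uniform superposition of all $K$, which gives Eq.~\eqref{eq:weight}. The return amplitude to $\bm g=0$ at momentum $K$ has modulus at least $p(K)-[1-p(K)]$. By Parseval's identity and convexity,
\begin{equation}
\textrm{Prob}(\bm g=0\textrm{ at time }\tau)\ge\int_{-\pi}^\pi\frac{dK}{2\pi}\,\big[2p(K)-1\big]_+^2\ge[2P-1]_+^2,
\end{equation}
where $[x]_+=\max(x,0)$.

For antidipoles, set $q=e^{-\eta}$, so that $\gamma_-=\cosh\eta$. The solution of Eq.~\eqref{eq:linear} is
\begin{equation}
z_r=\frac{e^{iK}\sinh(N-r)\eta+\sinh r\eta}{\sinh N\eta},\qquad J_{\rm tr}=J_-\frac{\sinh\eta}{\sinh N\eta}.
\end{equation}
The identity $\sinh^2(\alpha+\beta)=\sinh^2\alpha+\sinh^2\beta+2\sinh\alpha\sinh\beta\cosh(\alpha+\beta)$ gives
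\begin{equation}
1-|z_r|^2=\big(1-q^{2r}\big)\big(1-q^{2(N-r)}\big)\frac{|1-q^Ne^{iK}|^2}{(1-q^{2N})^2}.
\end{equation}
Taking the product over $r$ and integrating over $K$, we obtain
\begin{equation}
P=\prod_{r=1}^{N-1}\big(1-q^{2r}\big)^2\;\frac{\sum_{k=0}^{N-1}\binom{N-1}{k}^2q^{2Nk}}{(1-q^{2N})^{2(N-1)}} .
\end{equation}
The last factor is at least one, which proves Eq.~\eqref{eq:uniform}. The numerical bounds in the main text follow from $\prod_r(1-q^{2r})\ge1-q^2/(1-q^2)$, with $q\approx0.178$ at $u=0.229$ and $q\approx0.050$ at $u=2/5$.

\subsection{Two-dipole scattering}

For $N=2$ and momentum $K$, a gap-dependent phase brings the eigenvalue equation to the form
\begin{equation}
E\varphi(g)=-\kappa[\varphi(g-1)+\varphi(g+1)]+V_1\delta_{g,0}\varphi(g),\qquad g\ge0,\quad\varphi(-1)=0 .
\end{equation}
The ansatz $\varphi(g)=e^{-ik(g+1)}+s(k)e^{ik(g+1)}$ for $g\ge0$ gives Eq.~\eqref{eq:s}. For $\kappa>0$, a decaying solution must be geometric, and the equation at $g=0$ fixes $\varphi(g)\propto(-\kappa/V_1)^g$. It is normalizable exactly when $\kappa<|V_1|$. The bound-state weight of a pair with initial gap $g$ is therefore
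\begin{equation}
P(g)=\int_{-\pi}^\pi\frac{dK}{2\pi}\Big[1-\frac{\kappa^2}{V_1^2}\Big]_+\Big(\frac{\kappa}{V_1}\Big)^{2g},\qquad\kappa^2=(J_1-J_2)^2+4J_1J_2\cos^2\frac K2 .
\end{equation}
With $\beta=[V_1^2-(J_1-J_2)^2]/(4J_1J_2)$, the contact value vanishes for $\beta\le0$, and otherwise equals
\begin{equation}
P(0)=\frac{4J_1J_2}{V_1^2}\times\begin{cases}(\sin2\alpha-2\alpha\cos2\alpha)/2\pi, & \beta=\sin^2\alpha,\ 0<\alpha\le\pi/2,\\ \beta-1/2, & \beta\ge1 .\end{cases}
\end{equation}
This gives the last column of Table~\ref{tab}. For two dipoles four links apart, $g=2$ and $P(2)=4\gamma_+/35\pi+O(\gamma_+^3)\approx0.01$.

\subsection{Higher integer fillings}

At filling $m\ge2$, we replace $\mathcal H_2$ by the states with $n_j\in\{m-1,m,m+1\}$, and the rods by $(m\mp1,m\pm1)$. The $k$-th hop changes $Q$ by at most $2k+1$ in modulus, so it suffices to exclude $u=k/l$ with $k\le3$ and $l\le15$. The conditions $a+a'=2b\mp3$ again allow only the translation of rods, and each of the two paths has numerator $\mu=m(m+1)$. Equations~\eqref{eq:eps} and~\eqref{eq:contact}, with $1$ replaced by $m$ in the background, give
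\begin{equation}
J_\pm=\frac{\mu u}{1\mp u},\qquad V_{++}=\frac{\mu}{1-u}-\frac{\mu-2}{1+3u}+\frac{2\mu-1}{1+2u}-(2\mu+1).
\end{equation}
The relation $\varepsilon(b,a)|_u=-\varepsilon(a,b)|_{-u}$ implies $V_{--}(u)=-V_{++}(-u)$, so that
\begin{equation}
\gamma_\pm=\frac{(2\pm3u)(1\mp u)-6\mu u^2}{\mu\,(1\pm2u)(1\pm3u)} .
\end{equation}
For $\mu=2$ this reduces to Eq.~\eqref{eq:gamma}. The proof of Eq.~\eqref{eq:bound} carries over with the cutoff $5$ replaced by $m+4$, the weight $8$ by $2^{m+2}$, and the exponent $7$ in Eq.~\eqref{eq:f} by $m+7$. The constants then depend on $m$ as well as on $u$.

\end{document}
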